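\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{\sc A splitting theorem for entire minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the minimal surface equation in $\R^N$, $N\ge9$. We show that {\it if $N-8$ partial derivatives of $u$ are bounded on one side, then they are constant}. The graph of $u$ is therefore a cylinder over an entire minimal graph of dimension eight. This contains Farina's Bernstein-type theorem for $N-7$ derivatives and settles its borderline case. We also prove a Picard-type theorem for the gradient, which gives Farina's conclusion under weaker assumptions.
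\end{abstract}

\section{Introduction and main results}

Entire minimal graphs in $\R^{N+1}$ are described by the smooth solutions of
\begin{equation}\label{mse}
\dv\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=0\qquad\text{in }\R^N .
\end{equation}
For $N\le7$ all solutions are affine, by the work of Bernstein \cite{Ber}, De Giorgi \cite{DG}, Almgren \cite{Alm} and Simons \cite{Sim}. From $N=8$ on there are others, first found by Bombieri, De Giorgi and Giusti \cite{BDG} (see also \cite{S89}), so flatness requires an assumption. Moser \cite{Mos} obtained it when $Du$ is bounded, and Ecker and Huisken \cite{EH} and Simon \cite{S08} when $Du$ grows slowly. Bombieri and Giusti \cite{BG} needed bounds on just $N-1$ partial derivatives, and Farina \cite{F1} showed that these bounds may be one-sided. The strongest result of this kind known to us is Farina's theorem \cite{F2}: for $N\ge8$, one-sided bounds on $N-7$ partial derivatives force $u$ to be affine.

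That statement fails for $N-8$ derivatives, because a non-affine solution in $\R^8$ can be regarded as a solution in $\R^N$. Our main result says that, up to rigid motions of the graph, there are no other counterexamples.

\begin{theorem}\label{main}
Let $N\ge9$, let $u$ solve \eqref{mse}, and let $\xi_1,\dots,\xi_{N-8}\in\R^N$ be linearly independent. If each derivative $\partial_{\xi_i}u$ is bounded from above or from below, then all of them are constant. Consequently, in orthonormal coordinates $(x,y)\in\R^8\times\R^{N-8}$ in which the $\xi_i$ span the second factor,
\begin{equation}\label{form}
u(x,y)=b\cdot y+\sqrt{1+|b|^2}\;U(x),
\end{equation}
where $b\in\R^{N-8}$ and $U$ solves the minimal surface equation in $\R^8$.
\end{theorem}

Every function of the form \eqref{form} satisfies the hypotheses, so this is a classification. It contains the theorem of \cite{F2}. Indeed, if $N-7$ derivatives are bounded on one side, then each of them is constant (for $N=8$, add a dummy variable), and we are left with a solution in $\R^7$.

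Under one-sided bounds, \cite{F2} shows that the \emph{blow-downs} of the graph split. In general this does not pass to the graph itself: the blow-downs of every non-affine solution split off the vertical line. We obtain the splitting of the graph from the following Liouville theorem. By a Jacobi field on a minimal hypersurface we mean a solution of $\Delta\psi+|A|^2\psi=0$, where $A$ is the second fundamental form.

\begin{theorem}\label{liouville}
Under the assumptions of Theorem \ref{main}, any two positive Jacobi fields on the graph of $u$ are proportional.
\end{theorem}

Dividing by a positive solution $\phi$ of the linearized equation and proving a Liouville theorem for $\dv(\phi^2\nabla\,\cdot\,)$ is a device from the study of De Giorgi's conjecture. Barlow, Bass and Gui \cite{BBG} used it for solutions that are monotone in a cone of directions. Here $\phi=(1+|Du|^2)^{-1/2}$, and the main work is to show that $\phi^2$ does not concentrate near the singularities of the limits of the graph. It is then a Muckenhoupt weight, and a Harnack inequality follows in the spirit of \cite{FKS}. We assume nothing about the growth of $u$ or the uniqueness of its blow-down, and we need no classification of the minimal cones of $\R^8$.

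Our last result keeps the conclusion of \cite{F2} and weakens its hypothesis. Put
\[
\gamma_N=\frac{N-3}{2}-\sqrt{\Big(\frac{N-3}{2}\Big)^2-(N-2)},\qquad\text{so that }\gamma_8=2\text{ and }\gamma_N>1 .
\]
This is the exponent in Simon's lower bound for the growth of $Du$, and it is attained by the examples of \cite{BDG}; see \cite{S08}. Call a continuous function $g$ on $\R^N$ \emph{small} if $|g(X)|\le C(1+|X|+|u(X)|)^\gamma$ for some $\gamma<\gamma_N$.

\begin{theorem}\label{picard}
Let $N\ge8$ and let $u$ be a non-affine solution of \eqref{mse}. There is a linear subspace $V\subset\R^N$, with $\dim V\le N-8$, such that the set
\[
\{\partial_\xi u=g_1\}\cap\{\partial_\eta u=g_2\}
\]
is unbounded whenever $\xi,\eta$ are linearly independent modulo $V$ and $g_1,g_2$ are small.
\end{theorem}

In particular $\partial_\xi u$ cannot be bounded on one side by a small function if $\xi\notin V$. So the theorem of \cite{F2} remains true when the bounds on the $N-7$ derivatives are small functions instead of constants. In $\R^8$, it is enough that $(\partial_1u,\partial_2u)$ omit a single point of the plane. The proof combines the decay estimate of \cite{S08} with an idea of Solomon \cite{Sol}, who studied Gauss maps omitting a great sphere of codimension two. For a Picard property of gradients in two-dimensional variational problems, see \cite{Fu}.

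One would like to know whether a \emph{single} derivative bounded on one side must always be constant. Theorem \ref{main} gives this for $N\le9$. We have not been able to decide it for $N\ge10$. Our proof needs the exponent $\kappa$ of Proposition \ref{gap} to exceed half the number of remaining variables. With eight variables, Simons' eigenvalue estimate gives exactly this threshold, and its equality case can be analysed. With more variables it falls short.

\section{Proofs}

A \emph{minimal set} is a set of least perimeter in the whole of $\R^n$, identified with its open representative. It is \emph{trivial} if it is $\emptyset$ or $\R^n$. The subgraph $E$ of $u$ is minimal. We write
\[
\Sigma=\partial E,\qquad \Sigma_R(p)=\Sigma\cap B_R(p),\qquad \phi=(1+|Du|^2)^{-1/2},\qquad \nu=\phi\,(-Du,1).
\]
For every constant vector $v$, the function $\nu\cdot v$ is a Jacobi field. In particular $\phi$ is a positive Jacobi field, and so it is superharmonic on $\Sigma$. We use the following standard facts.

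\smallskip
\noindent(a) (See \cite{G}.) Minimal sets are compact in $L^1_{loc}$. If $F_j\to F$, then $\partial F_j\to\partial F$ locally in Hausdorff distance, and smoothly with multiplicity one near the regular part $\reg\partial F$. For $p\in\partial F$, both $F$ and its complement fill a fixed fraction of $B_r(p)$, and the area of $\partial F\cap B_r(p)$ is comparable to $r^{n-1}$. The singular set has dimension at most $n-8$, and it is discrete if $n=8$. Blow-downs of $F$ are minimal cones, and if one of them is a half-space, so is $F$. A cylinder $S\times\R$ is minimal if and only if $S$ is.

\smallskip
\noindent(b) The set $\reg\partial F$ is connected \cite{BG}. Two distinct nested minimal sets have disjoint boundaries \cite{S87}.

\smallskip
\noindent(c) (\cite[Theorems 3 and 6]{BG}.) There are $C,\Lambda\ge1$, depending only on $N$, such that for $p\in\Sigma$, $R>0$ and locally Lipschitz $g$,
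\begin{gather}
\inf_{c\in\R}\int_{\Sigma_R(p)}|g-c|\le CR\int_{\Sigma_{\Lambda R}(p)}|\nabla g|,\label{poinc}\\
a(p,R):=R^{-N}\int_{\Sigma_R(p)}\phi\le C\inf_{\Sigma_R(p)}\phi .\label{wh}
\end{gather}
By \eqref{wh} and the area bounds, $a(p,R)$ and $a(p,2R)$ are comparable. Hence so are $a(p,R)$ and $a(q,R)$ when $|p-q|$ is at most a fixed multiple of $R$.

\smallskip
\noindent(d) Suppose that minimal sets $F^1_j,F^2_j$ converge to the same nontrivial set $F$, and that $F^2_j\subset F^1_j$ on each bounded set for large $j$. Over compact subsets of $\reg\partial F$ their boundaries are normal graphs. The difference of the heights is nonnegative and solves a linear elliptic equation whose coefficients converge to those of the Jacobi operator. Suppose that $\eps_j>0$ and that $\eps_j^{-1}{\bf 1}_{F^1_j\setminus F^2_j}$ is bounded in $L^1_{loc}$ away from the singular set of $\partial F$. Then, by the Harnack inequality and elliptic estimates, a subsequence converges there as measures to $\psi\,d\mathcal H^{n-1}$, where $\psi\ge0$ is a Jacobi field on $\reg\partial F$.

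\smallskip
We start with Theorem \ref{liouville}. Its proof uses Proposition \ref{gap}, which is stated and proved at the end of the paper.

\begin{proof}[Proof of Theorem \ref{liouville}]
Put $k=N-8$ and $l=k+1$. Write the points of $\R^{N+1}$ as $(x,y,z)\in\R^8\times\R^k\times\R$, with the $\xi_i$ spanning the second factor. We identify $\R^l$ with $\{x=0\}$ and call $e_z$ the vertical unit vector.

\medskip
\noindent\emph{Step 1. Reduction to two-sided bounds.}
After changing the signs of some $\xi_i$, we have $\partial_{\xi_i}u\le c$ for all $i$. Let $K_0$ be the convex cone generated by $e_z$ and the vectors $\xi_i+ce_z$. Then $E-v\subset E$ and $\nu\cdot v\ge0$ for all $v\in K_0$.

The cone $K_0$ has nonempty interior in $\R^l$. Let $e$ be a unit vector in this interior, so that $e-\delta e_z\in K_0$ for some $\delta>0$. Then $\nu\cdot e\ge\delta\phi>0$. For any point $p$ and large $t$ we have $p-t\delta e_z\in E$ and $p+t\delta e_z\notin E$, whence $p-te\in E$ and $p+te\notin E$. So every line parallel to $e$ meets $\Sigma$ exactly once, and transversally. Thus $\Sigma$ is an entire graph in the direction $e$.

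The conclusion of the theorem does not depend on the coordinates, so we may rotate $\R^l$ and assume that $e=e_z$. We keep the notation $u,\phi$ for the new coordinates. For some $L\ge1$, the cone $K_0$ now contains $K=\{(0,y,z):z\ge L|y|\}$. Hence
\begin{equation}\label{lip}
|D_yu|\le L\qquad\text{in }\R^N .
\end{equation}
This property is preserved by translations and dilations of the graph. In the rest of the proof, $C$ denotes constants depending only on $N$ and $L$. Since $K+\R e_z=\R^l$, a set or function that is monotone along $K$ and independent of $z$ is independent of $(y,z)$.

\medskip
\noindent\emph{Step 2. A volume estimate.}
Let $\kappa\in(4,5)$ be given by Proposition \ref{gap}. For $p=(x_0,y_0,z_0)$ set
\[
\mathcal V(p;r,t)=\big|\{x\in\R^8:\ |x-x_0|<r,\ |u(x,y_0)-z_0|<t\}\big| .
\]
We claim that
\begin{equation}\label{vol}
\mathcal V(p;r,R)\le C\,(r/R)^\kappa\,\mathcal V(p;2R,2R)\qquad\text{for }0<r\le R .
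\end{equation}

We may take $p=0$ and $R=1$. Suppose that \eqref{vol} fails, with $C=j$, for a solution $u_j$ satisfying \eqref{lip}. Let $W_j(t)=\{x:|u_j(x,0)|<t\}$ and
\[
m_j=\sup\big\{(d/r)^\kappa\,|W_j(2-d)\cap B_r(x)|\ :\ 0<r\le d\le1,\ |x|\le2-2d\big\}.
\]
This number is finite because $\kappa<8$. Taking $d=1$ shows that $m_j>j\,|W_j(2)\cap B_2|$. Choose $(x_j,r_j,d_j)$ realizing at least half of the supremum. Then $d_j/r_j\to\infty$. Define
\[
w_j(x,y)=\frac{u_j(x_j+r_jx,\,r_jy)}{r_j},\qquad T_j=\frac{2-d_j}{r_j},\qquad D_j=\frac{d_j}{2r_j},
\]
so that $T_j,D_j\to\infty$, and let
\[
\eps_j=\big|\{|w_j(\cdot,0)|<T_j\}\cap B_1\big|>0 .
\]
The definition of $m_j$, used with $d=d_j/2$, gives
\begin{equation}\label{slab}
\big|\{|w_j(\cdot,0)|<T_j+D_j\}\cap B_s(x)\big|\le2^{\kappa+1}\eps_js^\kappa\qquad\text{for }|x|,\,s\le D_j .
\end{equation}

Consider the sets
\[
F_j^1=\{w_j(x,y)>z-T_j\},\qquad F^2_j=\{w_j(x,-y)>T_j-z\},\qquad G_j=F^1_j\setminus F^2_j .
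\]
Both $F^1_j$ and $F^2_j$ are congruent to the subgraph of $w_j$, so they are minimal. By \eqref{lip},
\begin{equation}\label{mono}
F^1_j-v\subset F^1_j,\qquad F^2_j+v\subset F^2_j,\qquad G_j-v\subset G_j\qquad\text{for }v\in K .
\end{equation}
Let $\Omega\subset\R^l$ be open and bounded, and let $j$ be large. Again by \eqref{lip}, we have $F^2_j\subset F^1_j$ in $\R^8\times\Omega$, and the slice of $G_j$ over any $(y,z)\in\Omega$ is contained in $\{|w_j(\cdot,0)|<T_j+D_j\}$. If $(y,z)\in-K$, this slice contains $\{|w_j(\cdot,0)|<T_j\}$. So, for fixed $x,s,\Omega$ and large $j$,
\begin{align}
|G_j\cap(B_s(x)\times\Omega)|&\le C\eps_js^\kappa|\Omega|,\label{up}\\
|G_j\cap(B_1\times\Omega)|&\ge\eps_j|\Omega|\qquad\text{if }\Omega\subset-K .\label{low}
\end{align}
Along a subsequence, $F^i_j\to F^i$ and $\eps_j\to\eps\in[0,\infty)$, with $F^2\subset F^1$.

Suppose first that $\eps>0$. As $t\to+\infty$, the sets $F^1+te_z$ increase and the sets $F^2+te_z$ decrease. Their limits are minimal, independent of $z$ and monotone along $K$. Hence they have the form $S^1\times\R^l\supset S^2\times\R^l$, where $S^1,S^2$ are minimal sets in $\R^8$. By \eqref{up} and \eqref{low},
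\[
|(S^1\setminus S^2)\cap B_s|\le C\eps s^\kappa\quad\text{for all }s>0,\qquad |S^1\setminus S^2|\ge\eps .
\]
This contradicts Proposition \ref{gap}(i).

Suppose now that $\eps=0$. Then $F^1=F^2$ by \eqref{up}, and by \eqref{mono} this set has the form $S\times\R^l$. It is nontrivial, since otherwise the density estimates would make $G_j$ miss any given ball for large $j$, against \eqref{low}. Let $M=\reg\partial S$. By (d) and \eqref{up}, along a subsequence $\eps_j^{-1}{\bf 1}_{G_j}$ converges to a Jacobi field $\psi\ge0$ on $M\times\R^l$, and
\begin{equation}\label{psib}
\int_{(M\cap B_s(x))\times\Omega}\psi\le Cs^\kappa|\Omega|\qquad\text{for all }x,s,\Omega .
\end{equation}
The singular points of $\partial S$ are isolated, so \eqref{up} with small $s$ shows that no mass is lost near them. Hence $\psi\not\equiv0$ by \eqref{low}. Moreover $\psi(\cdot-v)\ge\psi$ for $v\in K$, by \eqref{mono}. By \eqref{psib} and the Harnack inequality, $\psi(\cdot-te_z)$ increases, as $t\to+\infty$, to a Jacobi field $\psi_\infty\not\equiv0$. This field is independent of $z$ and monotone along $K$, so it is a Jacobi field on $M$. It still satisfies \eqref{psib}, which contradicts Proposition \ref{gap}(ii). This proves \eqref{vol}.

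\medskip
\noindent\emph{Step 3. The weight $\phi^2$ does not concentrate.}
The integral of $\phi$ over a subset of $\Sigma$ is the Lebesgue measure of its projection to $\R^N$. Let $q=(x_q,y_q,z_q)\in\Sigma$. If $|x-x_q|$, $|y-y_q|$ and $|u(x,y_q)-z_q|$ are less than $t$, then $(x,y,u(x,y))\in B_{4Lt}(q)$ by \eqref{lip}. Hence
\[
\mathcal V(q;t,t)\le Ct^{8}a(q,t).
\]
Conversely, the points of $\Sigma_t(q)$ satisfy $|y-y_q|<t$ and $|u(x,y_q)-z_q|<2Lt$. So for $0<r\le t\le R$, \eqref{vol} gives
\begin{equation}\label{tube}
\int_{\Sigma_t(q)\cap\{|x-x_q|<r\}}\phi\le Ct^k\,\mathcal V(q;r,2LR)\le Ct^kr^\kappa R^{8-\kappa}a(q,R).
\end{equation}
Taking $t=r$, we get in particular
\begin{equation}\label{ball}
a(q,r)\le C(r/R)^{\kappa-8}a(q,R).
\end{equation}

For $p\in\Sigma$ define
\[
Q(p,R)=\frac{R^{-N}\int_{\Sigma_R(p)}\phi^2}{a(p,R)^2},\qquad
Q^*(p,R)=\sup\{Q(q,r):q\in\Sigma_R(p),\ r\le R/2\}.
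\]
Since $\phi$ is continuous and positive, $Q$ is bounded on the balls contained in any given bounded set. We claim that there is $C_0$ such that
\begin{equation}\label{iter}
Q(p,R)\le C_0+\tfrac12Q^*(p,R)\qquad\text{for all }p\in\Sigma,\ R>0 .
\end{equation}

If not, rescaling produces graphs $\Sigma^j\ni0$ satisfying \eqref{lip}, for which the above quantities at $(p,R)=(0,1)$ obey $Q_j>j+\frac12Q_j^*$. As $\phi\le1$, we have $Q_j\le1/a_j$, where $a_j=a(0,1)$ is computed on $\Sigma^j$. So $a_j\to0$, and by (c) the integral of $\phi$ over $\Sigma^j_R(0)$ tends to zero for every $R$. Since $|\nu\cdot v|\le C|v|\phi$ for $v\in\R^l$, a subsequence of the subgraphs converges to a nontrivial minimal set $S\times\R^l$. Let $x_1,\dots,x_I$ be the singular points of $\partial S$ in $\overline{B}_2$. For $0<\tau<1/2$ put
\[
Z_\tau=\bigcup_{i=1}^I\{(x,y,z):|x-x_i|<\tau\}.
\]

Away from $Z_\tau$ the convergence is smooth. The local Harnack inequality for the Jacobi equation therefore gives $\phi\le C_\tau a_j$ on $\Sigma^j_1(0)\setminus Z_\tau$ for large $j$, with $C_\tau$ independent of $j$.

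Next let $\{q_\alpha\}$ be a maximal $\tau$-separated subset of $\Sigma_1^j(0)\cap Z_\tau$. The balls $\Sigma^j_\tau(q_\alpha)$ cover this set, have bounded overlap, and lie in $\Sigma^j_2(0)\cap Z_{2\tau}$. By \eqref{ball} and (c),
\[
a(q_\alpha,\tau)\le C\tau^{\kappa-8}a_j .
\]
If $\Sigma^j_2(0)\cap\{|x-x_i|<2\tau\}$ contains a point $q$, then it is contained in $\Sigma^j_4(q)\cap\{|x-x_q|<4\tau\}$. So \eqref{tube}, with $t=R=4$, gives
\[
\int_{\Sigma^j_2(0)\cap Z_{2\tau}}\phi\le CI\tau^\kappa a_j .
\]
Combining the two bounds,
\[
\int_{\Sigma^j_1(0)\cap Z_\tau}\phi^2
\le Q_j^*\sum_\alpha a(q_\alpha,\tau)\int_{\Sigma^j_\tau(q_\alpha)}\phi
\le CI\tau^{2\kappa-8}Q^*_j\,a_j^2 .
\]
Since $\kappa>4$, we can fix $\tau$ with $CI\tau^{2\kappa-8}\le1/2$. Then $Q_j\le C\,C_\tau^2+\frac12Q^*_j$ for large $j$, a contradiction. This proves \eqref{iter}.

When \eqref{iter} is iterated, all the balls that occur lie in $B_{2R}(p)$, where $Q$ is bounded. Therefore $Q\le2C_0$. Together with \eqref{wh}, this yields
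\begin{equation}\label{A1}
R^{-N}\int_{\Sigma_R(p)}\phi^2\le C\inf_{\Sigma_R(p)}\phi^2\qquad\text{for all }p\in\Sigma,\ R>0 .
\end{equation}

\medskip
\noindent\emph{Step 4. Conclusion.}
Let $d\mu=\phi^2\,d\mathcal H^N$ on $\Sigma$. By \eqref{A1}, $\mu(\Sigma_R(p))$ is comparable to $R^Na(p,R)^2$, so $\mu$ is doubling. Applying \eqref{poinc} on dyadic balls centred at $q$ and $q'$ and summing, as in \cite[Section 3]{HK}, we obtain
\begin{equation}\label{point}
|g(q)-g(q')|\le C|q-q'|\big(\mathcal M(q)+\mathcal M(q')\big),
\end{equation}
where $\mathcal M(q)$ is the supremum of $r^{-N}\int_{\Sigma_r(q)}|\nabla g|$ over $r\le2\Lambda|q-q'|$. Taking for $g$ the geodesic distance from $q$ shows that the geodesic and Euclidean distances on $\Sigma$ are comparable.

By \eqref{A1},
\[
r^{-N}\int_{\Sigma_r(q)}|\nabla g|\le\frac{C}{\mu(\Sigma_r(q))}\int_{\Sigma_r(q)}|\nabla g|\,d\mu .
\]
The maximal operator of the doubling measure $\mu$ is bounded on $L^2(\mu)$. Squaring \eqref{point} and integrating over $q,q'\in\Sigma_R(p)$, we find
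\[
\inf_{c\in\R}\int_{\Sigma_R(p)}|g-c|^2\,d\mu\le CR^2\int_{\Sigma_{5\Lambda R}(p)}|\nabla g|^2\,d\mu .
\]

Thus the complete weighted manifold $(\Sigma,\mu)$ satisfies volume doubling and a weak $L^2$ Poincar\'e inequality on all geodesic balls. By the theorem of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} (see \cite{GS} for the weighted setting), these two properties imply the scale-invariant Harnack inequality for positive solutions of
\[
\dv_\Sigma(\phi^2\nabla f)=0 .
\]
Applying it to $f-\inf f$ shows that positive solutions on $\Sigma$ are constant. If $\psi$ is a positive Jacobi field, then $f=\psi/\phi$ is such a solution.
\end{proof}

The main result is now immediate.

\begin{proof}[Proof of Theorem \ref{main}]
We return to the original coordinates. After changing signs, $\partial_{\xi_i}u<c$ for all $i$. Then
\[
(c-\partial_{\xi_i}u)\,\phi=\nu\cdot(\xi_i,c)
\]
is a positive Jacobi field. By Theorem \ref{liouville} it is a multiple of $\phi$, so $\partial_{\xi_i}u$ is constant. Hence $u$ has the form \eqref{form} for some function $U$. Since $1+|Du|^2=(1+|b|^2)(1+|DU|^2)$, equation \eqref{mse} reduces to the minimal surface equation for $U$.
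\end{proof}

\begin{proof}[Proof of Theorem \ref{picard}]
As $u$ is not affine, there are $R_j\to\infty$ such that $E/R_j\to P\times\R$, where $P\subset\R^N$ is a minimal cone singular at the origin. See \cite[Section 4]{S89} or the first part of the proof of \cite[Theorem 1.2]{F2}. Let $V$ be the space of directions along which $P$ is translation invariant. Then $P=V\times P'$ with $P'$ a singular minimal cone, so $\dim V\le N-8$.

Let $\xi,\eta,g_1,g_2$ be as in the statement, and suppose that
\[
w=\big(g_1-\partial_\xi u+i(g_2-\partial_\eta u)\big)\phi=\nu\cdot\xi+i\,\nu\cdot\eta+(g_1+ig_2)\phi
\]
has no zero over $\{|X|>R_0\}$. This region is simply connected, so $w$ has a continuous argument there.

By Moser's theorem $Du$ is unbounded. The theorem in the introduction of \cite{S08} then states that, for each $\gamma'<\gamma_N$ and all large $R$,
\[
R^{-N}\int_{\Sigma\cap B_R}\phi\le CR^{-\gamma'} .
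\]
Consider $\Sigma/R_j$ over a compact subset of $\reg\partial P\times\R$. There the local Harnack inequality gives $\phi\le CR_j^{-\gamma'}$, and so $(g_1+ig_2)\phi\to0$ uniformly. Thus $w$ converges locally uniformly to
\[
w_\infty=\nu_P\cdot\xi+i\,\nu_P\cdot\eta ,
\]
where $\nu_P$ is the normal of $\partial P$. Let $\Gamma=\reg\partial P\cap\mathbb S^{N-1}$ and $\Gamma'=\Gamma\cap\{w_\infty\ne0\}$. By the convergence, $w_\infty$ has winding number zero along every loop in $\Gamma'$. So $w_\infty=\varrho e^{i\theta}$ on $\Gamma'$, with $\varrho>0$ and $\theta$ smooth and real-valued.

The function $w_\infty$ is a Jacobi field, homogeneous of degree zero, so $\Delta_\Gamma w_\infty+|A|^2w_\infty=0$. It follows that
\begin{equation}\label{theta}
\dv_\Gamma(\varrho^2\nabla\theta)=0\quad\text{on }\Gamma' .
\end{equation}
Also $\varrho\le C$ and $|\nabla\varrho|+\varrho|\nabla\theta|\le C|A|$. By the bounds in (a) on the area and the singular set, there are Lipschitz functions $0\le\zeta_n\le1$, compactly supported in $\Gamma$, with $\zeta_n\to1$ a.e.\ and $\|\nabla\zeta_n\|_{L^2}\to0$. Inserting them in the stability inequality of the cone shows that $|A|\in L^2(\Gamma)$.

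Let $\chi(t)=\min\{1,(t-1)^+\}$. Testing \eqref{theta} with $\zeta_n\,\chi(\varrho/\eps)\arctan\theta$ gives
\[
\int_{\Gamma'}\frac{\varrho^2|\nabla\theta|^2}{1+\theta^2}\,\zeta_n\,\chi(\varrho/\eps)
\le C\int_{\{\eps<\varrho<2\eps\}}|A|^2+C\int_\Gamma|A|\,|\nabla\zeta_n| .
\]
Letting $\eps\to0$ and $n\to\infty$, we see that $\theta$ is locally constant. So, whether or not $\Gamma'$ is empty, some nonzero $v\in\operatorname{span}\{\xi,\eta\}$ satisfies $\nu_P\cdot v=0$ on an open subset of $\reg\partial P$. By analyticity and (b), this holds on all of $\reg\partial P$. Hence $v\in V$, contrary to the choice of $\xi$ and $\eta$.
\end{proof}

It remains to prove the statement about $\R^8$ used in Step 2. The analysis of positive Jacobi fields through the first eigenfunction of the link follows Hardt and Simon \cite{HS}.

\begin{proposition}\label{gap}
There is $\kappa\in(4,5)$ with the following properties.
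\begin{enumerate}
\item[\rm(i)] If $S^2\subset S^1$ are minimal sets in $\R^8$ and $|(S^1\setminus S^2)\cap B_s|=O(s^\kappa)$ as $s\to\infty$, then $S^1=S^2$.
\item[\rm(ii)] Let $S$ be a nontrivial minimal set in $\R^8$ and let $\psi\ge0$ be a Jacobi field on $M=\reg\partial S$. If there is $C$ such that $\int_{M\cap B_s(x)}\psi\le Cs^\kappa$ for all $x\in\R^8$ and $s>0$, then $\psi\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The links $\Gamma\subset\mathbb S^7$ of the nontrivial minimal cones of $\R^8$ are smooth and connected. By (a) they form a compact family in the smooth topology. Let $\lambda_1$ be the first eigenvalue of $-\Delta_\Gamma-|A|^2$, with eigenfunction $\varphi>0$. Stability gives $\lambda_1\ge-25/4$. If $\Gamma$ is not an equator, then $\lambda_1\le-6$ by \cite{Sim}. Equality holds only when $\Gamma$ is a product of two round spheres \cite{Wu,Per}, that is, when the cone is \emph{quadratic}.

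Modulo rotations, the equators and the products of spheres are isolated in the family of links. This follows from the implicit function theorem, because the kernel of their Jacobi operator in $\mathbb S^7$ is generated by rotations (for the products, see \cite[Proposition 2.7]{SS}). So the cones that are neither flat nor quadratic form a compact, possibly empty, family $\mathcal C$, on which $\lambda_1$ stays below $-6$ by a fixed amount. Let $\gamma_-\le\gamma_+$ be the roots of $\gamma^2-5\gamma=\lambda_1$. They are $2$ and $3$ for a quadratic cone. There is $\delta\in(0,1/4]$ such that $\gamma_+\le3-2\delta$ on $\mathcal C$. We take
\[
\kappa=4+\delta .
\]

Let $\psi\ge0$ be a Jacobi field on the cone over $\Gamma$, with the vertex removed. The function $h(r)=\int_\Gamma\psi(r\omega)\varphi(\omega)\,d\omega$ is nonnegative on $(0,\infty)$ and solves $r^2h''+6rh'=\lambda_1h$. Therefore
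\begin{equation}\label{ode}
h(r)=\alpha r^{-\gamma_-}+\beta r^{-\gamma_+}\qquad\text{with }\alpha,\beta\ge0 .
\end{equation}
(If the roots coincide, the logarithmic solution is excluded since it changes sign.) In particular $r^{\gamma_+}h$ is nondecreasing. On $\mathcal C$ the ratio $\max\varphi/\min\varphi$ is bounded. Writing $\mathcal A_s=B_{2s}\setminus B_s$, we get $\int_{\mathcal A_\sigma}\psi\ge c\,\sigma^{4+2\delta}\int_{\mathcal A_1}\psi$ for all $\sigma\ge1$, with a uniform $c>0$. So we can fix $\sigma>1$ such that
\begin{equation}\label{grow}
\int_{\mathcal A_\sigma}\psi\ge4\sigma^\kappa\int_{\mathcal A_1}\psi
\end{equation}
for every cone in $\mathcal C$ and every such $\psi$.

Suppose that (i) or (ii) fails. In (i), the density estimates show that neither set is trivial, and the two sets have the same blow-down along every sequence. By (b) their boundaries are disjoint. We put $S=S^1$ in this case. In (ii), $\psi>0$ by (b) and the strong maximum principle. We distinguish three cases.

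\medskip
\noindent\emph{Case 1. Some blow-down of $S$ is a half-space.} Then $S^1$ and $S^2$ are half-spaces, or $\psi$ is a positive harmonic function on a hyperplane and so is constant. The quantity in the hypothesis grows like $s^7$, a contradiction.

\medskip
\noindent\emph{Case 2. Some blow-down of $S$ is bounded by a quadratic cone $\mathbf C$.} We use the following results of \cite{HS} and of Simon and Solomon \cite{SS}; see also \cite[Sections 2 and 3]{ES}. The cone $\mathbf C=H_0$ belongs to a foliation $\{H_t\}_{t\in\R}$ of $\R^8$ by area-minimizing hypersurfaces. For $t\ne0$ the leaf $H_t$ is smooth and $x\cdot\nu$ does not vanish on it. Outside a compact set, it is the normal graph over $\mathbf C$ of a function $t\,r^{-2}+o(r^{-2})$, and this expansion can be differentiated. Finally, every area-minimizing hypersurface having $\mathbf C$ as a blow-down is a translate of some $H_t$.

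In (i) we thus have $\partial S^i=b_i+H_{t_i}$. If $b_1\neq b_2$, the heights of the two boundaries over $\mathbf C$ differ by $(b_1-b_2)\cdot\nu_{\mathbf C}+o(1)$. The first term is homogeneous of degree zero and not identically zero, so $|(S^1\setminus S^2)\cap B_s|\ge cs^7$ for large $s$. If $b_1=b_2$, then $t_1\ne t_2$ and this volume is at least $cs^5$. Both bounds contradict $\kappa<5$.

In (ii) we may assume that $\partial S=H_t$. If $t=0$, then $\varphi$ is constant, and by \eqref{ode} the integral of $\psi$ over $M\cap B_s$ is a positive multiple of $\alpha s^5/5+\beta s^4/4$. Since $4<\kappa<5$, letting $s\to\infty$ and $s\to0$ gives $\alpha=\beta=0$, a contradiction. If $t\ne0$, then $\psi_0=|x\cdot\nu|$ is a positive Jacobi field on $H_t$, comparable to $r^{-2}$ at infinity. The Harnack inequality on annuli gives $\psi=O(r^{\kappa-7})=o(\psi_0)$. The maximum principle for $\psi/\psi_0$ yields $\psi\equiv0$, again a contradiction.

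\medskip
\noindent\emph{Case 3. All blow-downs of $S$ belong to $\mathcal C$.} Let $J(s)$ denote $|(S^1\setminus S^2)\cap\mathcal A_s|$ in (i), and $\int_{M\cap\mathcal A_s}\psi$ in (ii). It is positive for large $s$. We claim that
\[
J(\sigma s)\ge2\sigma^\kappa J(s)\qquad\text{for all large }s .
\]
Otherwise, rescale along a sequence $s_j\to\infty$ where this fails. The boundaries converge along a subsequence to a cone in $\mathcal C$, smoothly away from the origin. Consider the difference of the heights of the two boundaries in (i), or the rescaled field in (ii), and normalize it by its integral over $\mathcal A_1$. The link is connected, so the Harnack inequality bounds these functions locally uniformly. As in (d), a subsequence converges to a nonnegative Jacobi field on the cone, whose integral is $1$ over $\mathcal A_1$ and at most $2\sigma^\kappa$ over $\mathcal A_\sigma$. This contradicts \eqref{grow} and proves the claim.

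Iterating the claim gives $J(\sigma^ns)\ge2^n\sigma^{n\kappa}J(s)$ for all $n$, which is incompatible with $J(s)=O(s^\kappa)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Alm} F.~J. Almgren, Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem, Ann. of Math. 84 (1966), 277--292.
\bibitem{BBG} M.~T. Barlow, R.~F. Bass, C. Gui, The Liouville property and a conjecture of De Giorgi, Comm. Pure Appl. Math. 53 (2000), 1007--1038.
\bibitem{Ber} S. Bernstein, Sur un th\'eor\`eme de g\'eom\'etrie et ses applications aux \'equations aux d\'eriv\'ees partielles du type elliptique, Comm. Soc. Math. Kharkov 15 (1915--17), 38--45.
\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, Minimal cones and the Bernstein problem, Invent. Math. 7 (1969), 243--268.
\bibitem{BG} E. Bombieri, E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, Invent. Math. 15 (1972), 24--46.
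\bibitem{DG} E. De Giorgi, Una estensione del teorema di Bernstein, Ann. Scuola Norm. Sup. Pisa 19 (1965), 79--85.
\bibitem{EH} K. Ecker, G. Huisken, A Bernstein result for minimal graphs of controlled growth, J. Differential Geom. 31 (1990), 397--400.
\bibitem{ES} N. Edelen, L. Spolaor, Regularity of minimal surfaces near quadratic cones, Ann. of Math. 198 (2023); arXiv:1910.00441.
\bibitem{FKS} E. Fabes, C. Kenig, R. Serapioni, The local regularity of solutions of degenerate elliptic equations, Comm. Partial Differential Equations 7 (1982), 77--116.
\bibitem{F1} A. Farina, A Bernstein-type result for the minimal surface equation, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015), 1231--1237.
\bibitem{F2} A. Farina, A sharp Bernstein-type theorem for entire minimal graphs, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1707.04113.
\bibitem{Fu} M. Fuchs, Lehto-type growth conditions and a Picard theorem for the gradient of entire solutions to the Euler--Lagrange equations of variational integrals with linear growth in the plane including a small extension of Moser's Bernstein result, arXiv:2611.01784.
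\bibitem{G} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.
\bibitem{Gr} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, Math. USSR-Sb. 72 (1992), 47--77.
\bibitem{GS} A. Grigor'yan, L. Saloff-Coste, Stability results for Harnack inequalities, Ann. Inst. Fourier 55 (2005), 825--890.
\bibitem{HK} P. Haj\l asz, P. Koskela, Sobolev met Poincar\'e, Mem. Amer. Math. Soc. 145 (2000), no. 688.
\bibitem{HS} R. Hardt, L. Simon, Area minimizing hypersurfaces with isolated singularities, J. Reine Angew. Math. 362 (1985), 102--129.
\bibitem{Mos} J. Moser, On Harnack's theorem for elliptic differential equations, Comm. Pure Appl. Math. 14 (1961), 577--591.
\bibitem{Per} O. Perdomo, First stability eigenvalue characterization of Clifford hypersurfaces, Proc. Amer. Math. Soc. 130 (2002), 3379--3384.
\bibitem{SC} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, Internat. Math. Res. Notices (1992), 27--38.
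\bibitem{S87} L. Simon, A strict maximum principle for area minimizing hypersurfaces, J. Differential Geom. 26 (1987), 327--335.
\bibitem{S89} L. Simon, Entire solutions of the minimal surface equation, J. Differential Geom. 30 (1989), 643--688.
\bibitem{S08} L. Simon, A general asymptotic decay lemma for elliptic problems, in \emph{Handbook of Geometric Analysis, No. 1}, International Press, 2008; arXiv:0806.0462.
\bibitem{SS} L. Simon, B. Solomon, Minimal hypersurfaces asymptotic to quadratic cones in $\R^{n+1}$, Invent. Math. 86 (1986), 535--551.
\bibitem{Sim} J. Simons, Minimal varieties in riemannian manifolds, Ann. of Math. 88 (1968), 62--105.
\bibitem{Sol} B. Solomon, On the Gauss map of an area-minimizing hypersurface, J. Differential Geom. 19 (1984), 221--232.
\bibitem{Wu} C. Wu, New characterizations of the Clifford tori and the Veronese surface, Arch. Math. 61 (1993), 277--284.
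\end{thebibliography}

\end{document}
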